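# Two-user MIMO interference channels with reconfigurable antennas: every coherence time, and switching at all four terminals

Claude

*Autonomous unpublished manuscript*

## Abstract

Ke and Wang found the degrees-of-freedom (DoF) region of the two-user MIMO interference channel with a reconfigurable transmitter and no channel knowledge at the transmitters, for coherence times that their scheme fills exactly. We determine the region for **every** coherence time. In general it has one more facet, which depends on a divisibility condition. The converse holds for arbitrary codes and rests on an entropy inequality of multilinear Kakeya type.

We then let **all four terminals** switch. For long coherence times we find the linear DoF region in every configuration. We prove that it is optimal among all codes in a large class, which includes every network whose two receivers have equally many modes.

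## 1. Model and results

Throughout, $\{i,j\}=\{1,2\}$ when these letters index users. Transmitter $i$ has $M_i$ RF chains and $K_i\ge M_i$ antenna modes. Receiver $i$ has $N_i$ chains and $J_i\ge N_i$ modes, and is *conventional* if $J_i=N_i$. In each slot, each terminal connects its chains to distinct modes, following a deterministic pattern that is part of the code. The outputs are
$$y_i(t)=E_i(t)\big(G_{i1}x_1(t)+G_{i2}x_2(t)\big)+z_i(t).$$
Here $x_i(t)\in\mathbb C^{K_i}$ is supported on the active modes and has average power at most $P$. The matrix $E_i(t)$ selects $N_i$ rows, and $z_i(t)$ is standard complex Gaussian noise.

The matrices $G_{ij}\in\mathbb C^{J_i\times K_j}$ and $G_{ii}\in\mathbb C^{J_i\times K_i}$ are independent, constant on blocks of $L$ slots, and i.i.d. across blocks. Only the receivers know them. This is the *full channel*; the *Z channel* has $G_{21}=0$.

Fading is *isotropic* if each matrix has a density, has finite second moment, and is invariant in law under right multiplication by unitary matrices. It is *Rayleigh* if the entries are i.i.d. standard complex Gaussian.

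The DoF region consists of the limits of $(R_1,R_2)/\log P$ over achievable rate pairs as $P\to\infty$. Logarithms have base 2. In a *linear scheme* over $T$ slots, transmitter $i$ applies a fixed linear map to $Td_i$ symbols, and almost surely each receiver's noiseless output determines its own symbols. With Gaussian codebooks and zero forcing, such a scheme achieves the DoF pair $(d_1,d_2)$.

Put
$$m_i=\min(M_i,N_i),\quad \kappa_i=\min(K_i,N_i),\quad A_i=\min(M_i,J_i),\quad \Delta_i=(A_j-N_i)^+ .$$

### Previous results

Suppose the receivers are conventional and $N_1\le N_2$. Zhu and Guo [3], completing work of Huang et al. [2], found the region without switching. It does not depend on $L$. With transmit switching, the region of Ke and Wang [1, Theorems 2–4] is, in our notation,
$$0\le d_i\le m_i,\qquad d_1+d_2\le N_1+\Delta_1\Big(1-\frac{d_1}{\kappa_1}\Big).\tag{1}$$
Their theorem statements place no condition on $L$. However, their schemes occupy $\kappa_1$ slots of one block, or $N_1/M_1$ slots in a special case. Thus they establish tightness when $L$ is a multiple of that length. I know of no determination of the region for general $L$.

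Receive switching for blind alignment was introduced by Wang, Gou and Jafar [4]. Yang, Jeon and Kim [5] found the sum DoF of *linear* schemes for broadcast channels. They did the same for interference channels with non-switching transmitters and $M_i\ge J_i$, and found the linear region for a class of broadcast channels. Converses for arbitrary codes are known for some networks with single-chain receivers; see, for example, [6]. The later work [7] combines the setting of [1] with partial channel knowledge at a transmitter.

### New results

**Theorem 1 (every coherence time).** Assume isotropic fading, conventional receivers, and arbitrary $K_1,K_2,L$. Consider the Z channel, or the full channel labelled so that $N_1\le N_2$. Set
$$r=\lceil m_1L/\kappa_1\rceil,\qquad s=m_1L-\kappa_1(r-1)\in\{1,\dots,\kappa_1\}.$$
The DoF region is given by (1) together with
$$d_1+d_2\le N_1+\Delta_1\Big(1-\frac rL+\frac{m_1-d_1}{s}\Big).\tag{2}$$

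In particular, when $\Delta_1>0$, the Ke–Wang region is attained **if and only if $\kappa_1$ divides $m_1L$**. For $L=1$ the theorem gives the Zhu–Guo region.

For example, take $(M_1,N_1,M_2,N_2)=(1,2,3,3)$, $K_1\ge2$ and $d_1=1$. The largest $d_2$ is $1+\lfloor L/2\rfloor/L$. At $L=3$ this is $4/3$, whereas (1) allows $3/2$. Additional modes, nonlinear codes and coding across blocks cannot close the gap.

For the second theorem, define
$$\mathcal D(\delta_1,\delta_2)=\Big\{(d_1,d_2):\ 0\le d_i\le m_i,\ \ d_1+d_2\le N_i+\delta_i\Big(1-\frac{d_i}{\kappa_i}\Big),\ \ i=1,2\Big\}.$$
For the Z channel, omit the sum inequality with $i=2$. Let
$$J=\max(J_1,J_2),\qquad \bar\Delta_i=(\min(M_j,J)-N_i)^+ .$$

**Theorem 2 (all terminals reconfigurable).** Assume Rayleigh fading and arbitrary $M_i,K_i,N_i,J_i$.

(a) There is an $L_0$, depending only on these numbers, such that linear schemes achieve $\mathcal D(\Delta_1,\Delta_2)$ whenever $L_0$ divides $L$. Hence they achieve it to within $O(1/L)$ for all $L$.

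(b) For every $L$, the DoF region is contained in $\mathcal D(\bar\Delta_1,\bar\Delta_2)$.

(c) For every $L$, every linear scheme has its DoF pair in $\mathcal D(\Delta_1,\Delta_2)$.

Parts (a) and (b) match whenever $\bar\Delta_i=\Delta_i$ for both $i$. This holds if $J_1=J_2$, if $J_i\ge M_i$ for both $i$, or if both receivers are conventional.

Joint switching can beat either kind alone. Take $(M_1,N_1,M_2,N_2)=(1,2,6,4)$ and $d_1=1$. With enough modes and suitable $L$, the exact optimum is:

| Switching at | no terminal | receivers | transmitters | both |
|---|---|---|---|---|
| largest $d_2$ | 1 | 1 | 2 | 3 |

Two questions about switching receivers are not settled here: the exact dependence on $L$, and whether nonlinear codes can help when $\bar\Delta_i\ne\Delta_i$.

From now on, $N,m,\kappa,\Delta,\bar\Delta$ without subscripts refer to user 1, and $A=A_2$.

## 2. Achievability in Theorem 1

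If $\Delta=0$, the region has integer vertices, and one-slot zero forcing achieves them. Assume $\Delta>0$, so that $A=N+\Delta$. We refine the scheme of [1] by using nested codes.

For $0\le\rho\le L$, let
$$\mathcal C_\rho=\Big\{c\in\mathbb C^L:\ \sum_{t=1}^L c_t\,t^e=0\ \text{ for }0\le e<\rho\Big\}.$$
These codes decrease with $\rho$. By the Vandermonde determinant, $\mathcal C_\rho$ has dimension $L-\rho$ and no nonzero word of weight at most $\rho$. That is, it is maximum distance separable (MDS).

Choose $1\le\rho\le L$ and $1\le\sigma\le\kappa$ with $n_1:=\kappa(\rho-1)+\sigma\le mL$.

*Transmitter 1* sends $\rho$ symbols on each of $\sigma$ "heavy" modes and $\rho-1$ symbols on each of $\kappa-\sigma$ "light" modes. List the symbols mode by mode and send the $e$-th in slot $e \bmod L$. Each slot then uses at most $m$ modes, all distinct.

*Transmitter 2* uses $A$ fixed modes, in three groups of sizes $N-\kappa$, $\kappa-\sigma$ and $\Delta+\sigma$. Each mode sends an arbitrary word of $\mathcal C_0$, $\mathcal C_{\rho-1}$ or $\mathcal C_\rho$, respectively. This carries
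$$n_2=NL-n_1+\Delta(L-\rho)$$
symbols.

Suppose the noiseless output of receiver 1 is zero. Almost surely, some $\kappa\times N$ matrix annihilates the first group and inverts the channel of the $\kappa$ modes of transmitter 1. Applying it shows that the sequence on each of these modes lies in $\mathcal C_{\rho-1}$. The light sequences therefore vanish.

Next apply a $\sigma\times N$ matrix that annihilates the first two groups and inverts the channel of the heavy modes. The heavy sequences lie in $\mathcal C_\rho$, so they vanish too. Thus receiver 1 can decode.

In the full channel, receiver 2 recovers user 1's symbols in the same way and subtracts them. In either channel it recovers its own symbols, because $N_2\ge A$.

The choices $(\rho,\sigma)=(r,s)$ and, if $r>1$, $(\rho,\sigma)=(r-1,\kappa)$ give the pairs
$$\Big(m,\ N-m+\Delta\big(1-\tfrac rL\big)\Big),\qquad \Big(\tfrac{\kappa(r-1)}L,\ A-\tfrac{(\Delta+\kappa)(r-1)}L\Big).$$
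Together with $(0,0)$, $(m,0)$ and $(0,A)$, these include all vertices of the region. Time sharing completes the proof. ∎

## 3. An entropy inequality

Notation in this section is local. Write $[\cdot]$ for rounding every real and imaginary part down to an integer, and $H$ for Shannon entropy.

**Lemma 3.** Fix integers $0\le k<L$ and $1\le s\le\kappa$, and put $p=\kappa(k+1)-s$. Let $X=(B,y)\in\mathbb C^{\kappa\times L}\times\mathbb C^{1\times L}$ be random, with $\|X\|\le2^\nu$ and $\nu\ge1$. Let $\xi$ be independent of $X$ and determine:

- a column $a\in\mathbb C^\kappa$ with all $|a_i|\le1$, whose density is at most $c_0$;
- a linear map $\pi:\mathbb C^{\kappa\times L}\to\mathbb C^p$ of norm at most 1.

Then $W=B+ay$ satisfies
$$s\,H([X]\mid[W],\xi)\le 2sk\nu+H([W]\mid[\pi W],\xi)+O(\nu^{3/4}).$$
The implied constant depends only on $\kappa,L,c_0$.

The stopping rule below is an entropy form of the broad–narrow method of Bourgain and Guth [10], which Zahl applied to unions of lines [11]. Step 3 adapts Guth's multiscale proof [9] of the multilinear Kakeya inequality of Bennett, Carbery and Tao [8]. We do not assume any result from these papers.

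**Proof.** Increasing $\nu$ by $O(\nu^{2/3})$, assume $\nu=g^3$ for an integer $g\ge2$. Let $\varepsilon$ denote any error of size $O(g^2\log\nu)$.

Put $x=[X]$, and from now on write $(B,y)$ for the components of $x$. Define
$$\alpha=2^{-\nu}[2^\nu a],\qquad \omega=[B+\alpha y],\qquad z=(\alpha,\omega).$$
Since $\|\omega-W\|=O(1)$, each of $\omega$ and $[W]$ has entropy $O(1)$ given the other. In particular,
$$H([X]\mid[W],\xi)\le H(x\mid z)+O(1).\tag{3}$$

**Step 1: a stopping scale.** For each level $j\in\{0,g,2g,\dots,\nu\}$, let $x_j$ be the dyadic cube of side $2^j$ containing $x$. Put $\theta=\nu^{-2}2^{-2kg}$. Let $\lambda$ be the largest positive level $j$ at which the realized values satisfy
$$\Pr(x_{j-g}\mid z,x_j)<\theta,$$
and let $\lambda=0$ if there is none. Define
$$C=(\lambda,x_\lambda),\qquad \mu=\mathbb E\lambda,\qquad \Omega=H(z\mid C)-2\kappa\nu .$$
Note that $C$ is a function of $(x,\alpha)$.

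For fixed $z$, give each pair $(j,x_j)$ the weight $\Pr(x_j\mid z,x_\nu)$. The total weight is $O(\nu)$, because $x_\nu$ takes $O(1)$ values. By the stopping rule, the realized value of $C$ has weight at least $\theta^{(\nu-\lambda)/g}$. Gibbs' inequality gives
$$H(C\mid z)\le2k(\nu-\mu)+\varepsilon.\tag{4}$$

The density bound gives $H(\alpha\mid x)\ge2\kappa\nu-O(1)$. Also $H(C\mid x)\le H(\lambda)=O(\log\nu)$, and each $\alpha_i$ has entropy at most $2\nu+O(1)$. Therefore
$$H(\alpha\mid x,C)\ge2\kappa\nu-O(\log\nu),\qquad H(\alpha_i\mid\alpha_{-i},x,C)\ge2\nu-O(\log\nu).\tag{5}$$
The subscript $-i$ means that component $i$ is omitted.

**Step 2.** We prove
$$\Omega\ge\kappa H(x\mid z,C)-\varepsilon.\tag{6}$$

Let $z_i=(\alpha_i,\omega_i)$ be row $i$ of $z$. Let $z_i'=(\alpha_i',\omega_i')$ be a conditionally independent copy of $z_i$ given $(x,C,\alpha_{-i})$. Let $e$ be the largest integer in $[0,\nu]$ with $|\alpha_i-\alpha_i'|\le8\cdot2^{-e}$. Counting grid points gives
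$$H(\alpha_i'\mid\alpha_i)\le2(\nu-\mathbb Ee)+O(\log\nu).$$
By (5), the left side is at least $2\nu-O(\log\nu)$. Hence $\mathbb Ee=O(\log\nu)$.

We have $\omega_i-\omega_i'=(\alpha_i-\alpha_i')y+O(1)$ and $B=\omega-\alpha y+O(1)$. So $(z,z_i')$ locates $x$ within distance $O(2^e)$; when $e=\nu$ this follows from the bound on $X$. Thus $H(x\mid z,z_i')=O(\log\nu)$, and
$$\begin{aligned}
H(z_i\mid z_{-i},C)&=H(z_i'\mid z_{-i},C)\ \ge\ H(z_i'\mid z,C)\\
&\ge H(x,z_i'\mid z,C)-O(\log\nu)\\
&\ge H(x\mid z,C)+2\nu-O(\log\nu).
\end{aligned}$$
The last line uses (5). Since $H(z\mid C)\ge\sum_iH(z_i\mid z_{-i},C)$, we obtain (6).

**Step 3.** We prove
$$\Omega\ge2\kappa(k+1)\mu-\varepsilon.\tag{7}$$

Let $x^0,\dots,x^{k+1}$ be conditionally independent copies of $x$ given $(z,C)$. Let $(B_*,y_*)$ be the lower corner of the cube $x_\lambda$, and write
$$x^i=(B_*,y_*)+2^\lambda(b^i,v^i).$$
The point
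$$\zeta=\big(\alpha,\ 2^{-\lambda}(\omega-B_*-\alpha y_*)\big)\in\mathbb C^{\kappa\times(1+L)}$$
is bounded and is a function of $(z,C)$. For every $i$,
$$\zeta=(\alpha,\ b^i+\alpha v^i)+O(2^{-\lambda}).\tag{8}$$

Call an outcome *good* if $\lambda>0$ and each $v^i$ with $i\ge1$ is at distance at least $2^{-g}$ from the complex affine span of its predecessors. We claim that
$$\Pr(\lambda>0,\ \text{not good})=O(1/\nu).\tag{9}$$

Fix $z$, a value $C=(j,x_j)$ with $j>0$, and the predecessors. Their affine span has complex dimension at most $k$. By (8), $v^i$ determines $b^i$ within $O(2^{-g})$. So the values of $x^i$ that violate the condition lie in $O(2^{2kg})$ cubes of level $j-g$.

By the stopping rule, each such cube has conditional probability at most $\theta/\Pr(\lambda=j\mid z,x_j)$. Averaging over $(z,C)$ cancels the denominator. Each level therefore contributes $O(\nu^{-2})$, which proves (9).

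Let $\Theta$ consist of $C$, the indicator of goodness, and all the $v^i$ rounded to precision $2^{-g^2}$. Then $H(\Theta\mid C)=O(g^2)$.

Condition for now on a good value of $\Theta$, and fix one tuple $(\hat v^i)$ that occurs with this value. The rows $(1,\hat v^i)$ are bounded, and their exterior product has norm at least $2^{-(k+1)g}$. Complete them to a basis of $\mathbb C^{1+L}$ by an orthonormal basis of their orthogonal complement. The change of basis and its inverse have norm $2^{O(g)}$. In this basis, $\zeta$ has coordinate blocks $c_0,\dots,c_{k+1}\in\mathbb C^\kappa$ and a remaining block $c_*$.

Let $\zeta_j$ be the dyadic cube of side $2^{-j}$ containing $\zeta$. Take integers $0\le j<j'\le\min(j+g^2,\lambda)$, and let $\hat c$ be the full coordinate vector rounded to precision $2^{-j'}$. Each of $\hat c$ and $\zeta_{j'}$ has entropy $O(g)$ given the other.

Given $(x^i,\zeta_j)$, equation (8) places $\zeta$ within $O(2^{-j-g^2}+2^{-\lambda})=O(2^{-j'})$ of a known translate of the subspace $\{(u,u\hat v^i):u\in\mathbb C^\kappa\}$. Only $c_i$ varies along this subspace. Hence $H(\hat c_{-i}\mid x^i,\zeta_j)=O(g)$, and
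$$\sum_{i=0}^{k+1}H(\zeta_{j'}\mid\zeta_j,x^i)\le\sum_{i=0}^{k+1}H(\hat c_i\mid\hat c_{-i},\zeta_j)+O(g)\le H(\zeta_{j'}\mid\zeta_j)+O(g).$$
At most $g$ such steps lead from $0$ to $\lambda$, and $\zeta_0$ takes $O(1)$ values. The chain rule gives
$$\sum_iH(\zeta_\lambda\mid x^i)\le H(\zeta_\lambda)+O(g^2),$$
conditionally on each good value of $\Theta$.

The same inequality is trivial if $\lambda=0$. For the remaining values of $\Theta$ it holds with error $O(\nu)$. Average using (9), and then replace the conditioning on $\Theta$ by conditioning on $C$, at cost $O(g^2)$. This yields
$$H(\zeta_\lambda\mid C)\ge(k+2)H(\zeta_\lambda\mid x,C)-\varepsilon.$$
Adding $H(z\mid\zeta_\lambda,C)\ge H(z\mid\zeta_\lambda,x,C)$ gives
$$H(z\mid C)\ge(k+1)H(\zeta_\lambda\mid x,C)+H(z\mid x,C)-\varepsilon.$$
By (5), $H(z\mid x,C)\ge2\kappa\nu-\varepsilon$. Counting gives $H(\alpha\mid\zeta_\lambda,C)\le2\kappa(\nu-\mu)$, so (5) also gives $H(\zeta_\lambda\mid x,C)\ge2\kappa\mu-\varepsilon$. This proves (7).

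**Step 4: conclusion.** Given $(\xi,C)$, the point $\pi W$ lies in a known ball of radius $O(2^\lambda)$ in $\mathbb C^p$. Moreover $H(\omega\mid\xi,C)=H(\omega\mid\alpha,C)$, because $(\omega,C)$ is a function of $(x,\alpha)$ and $x$ is independent of $\xi$. Therefore
$$H([W]\mid[\pi W],\xi)\ge H([W]\mid\xi,C)-H([\pi W]\mid\xi,C)\ge\Omega-2p\mu-O(1).$$
Average (6) and (7) with weights $s/\kappa$ and $1-s/\kappa$. Since $(\kappa-s)(k+1)-p=-sk$, we get
$$H([W]\mid[\pi W],\xi)\ge sH(x\mid z,C)-2sk\mu-\varepsilon.$$
By (4), $H(x\mid z,C)\ge H(x\mid z)-2k(\nu-\mu)-\varepsilon$. The terms in $\mu$ cancel, and (3) finishes the proof. ∎

## 4. Tools for the converses

Fix a code over $n$ blocks, with transmitted codewords $X_1,X_2$. Put $T=nL$ and $\Lambda=T\log P$. Write $f\lesssim f'$ if $f\le f'+T\cdot o(\log P)$, uniformly in $n$ and in the code. Write $f\approx f'$ if both directions hold.

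Let $S$ contain all channel matrices and all auxiliary random matrices introduced below. It is independent of the codewords, and its parts in different blocks are independent. By Fano's inequality it suffices to bound
$$I_1=I(X_1;Y_1\mid S),\qquad I_2=I(X_2;Y_2\mid X_1,S).$$
The single-user bounds $I_i\lesssim m_i\Lambda$ are standard.

A *view* $B=(B_t)$ is a sequence of matrices with $K_2$ columns, a bounded number of rows, and finite second moments. Each $B_t$ is a function of the part of $S$ in its block. Only finitely many such functions will occur, independently of the code. Define
$$\Phi(B)=I\big(X_2;\ (B_tx_2(t)+\text{noise})_t\ \big|\ S\big),$$
with independent standard noise in every row and slot. Write $(B,C)$ for stacked views, and $\Phi(B\mid C)=\Phi(B,C)-\Phi(C)$. The interference at receiver 1 is the view $D_t=E_1(t)G_{12}$.

**(F1)** *$\Phi(B)$ depends only on the law of $B$, and is unchanged by unitary row operations. The quantity $\Phi(B\mid C)$ is nonnegative and does not increase when rows are added to $C$.*

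The first sentence is immediate. For the second, $\Phi(B\mid C)$ is a conditional mutual information equal to $h(Y_B\mid Y_C,S)-h(\text{noise})$, where $Y_B,Y_C$ are the noisy outputs.

**(F2)** *Suppose that, on the active columns, the rows of $B_t$ almost surely lie in the row space of $C_t$ for all $t$. Then $\Phi(B)\lesssim\Phi(C)$.*

Write $B_t=\Gamma_tC_t$ on those columns, and let $P_t=\mathbb E\|x_2(t)\|^2$. Given $S$, slot $t$ contributes $O(\log(2+\|\Gamma_t\|))$ to $\Phi(B\mid C)$, as one sees by subtracting $\Gamma_t$ times the output of $C_t$. Its contribution is also $O(\log(2+\|B_t\|^2P_t))$. Use the first bound if $\|\Gamma_t\|\le\log P$. Otherwise use the second; this event has probability $o(1)$ uniformly in $t$. Jensen's inequality for the $P_t$ gives $\Phi(B\mid C)\lesssim0$.

**(F3)** *Suppose user 1's signal at receiver 1 lies, in each slot, in a subspace of dimension $\varrho$ determined by $G_{11}$ and the patterns. Let $Q_t$ have $N-\varrho$ orthonormal rows annihilating this subspace. Then*
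$$I_1\lesssim\varrho\Lambda-\big(\Phi(D)-\Phi(QD)\big).$$

Indeed, $h(Y_1\mid X_1,S)=\Phi(D)+O(T)$ and $h(QY_1\mid S)=\Phi(QD)+O(T)$. The other $\varrho T$ coordinates of $Y_1$ have entropy at most $\varrho\Lambda+O(T)$. In particular, taking $\varrho=N$,
$$I_1+\Phi(D)\lesssim N\Lambda.\tag{10}$$

**(F4)** $\Phi(B)=H\big(([B_tx_2(t)])_t\mid S\big)+O(T)$.

For $Y\in\mathbb C^q$ and independent standard noise $Z$, we have $I(Y;Y+Z\mid[Y])=O(q)$. We also have $H([Y]\mid Y+Z)\le H([Y]-[Y+Z])=O(q)$. These two bounds give (F4).

## 5. The converse in Theorem 1

For $0\le q\le K_2$, let $F(q)$ be the value of $\Phi$ on $q$ rows of a Haar unitary matrix drawn once per block. By (F1) and exchangeability of the rows, $F$ is nondecreasing and concave; compare [3].

By (F2), a view that is constant in each block and has a uniformly distributed $q$-dimensional row space has $\Phi\approx F(q)$. Any $M_2$ Haar rows are almost surely invertible on the active columns. Consequently
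$$I_2\approx F(A),\qquad \Phi(D)\approx F(\min(N,K_2)).$$
If $\Delta=0$, then (10) gives $I_1+I_2\lesssim N\Lambda$, as required.

Assume $\Delta>0$, and put $w=F(N+1)-F(N)$. Concavity and (10) give
$$I_1+I_2\lesssim N\Lambda+\Delta w.\tag{11}$$

The first $\kappa$ columns of $G_{11}$ almost surely span its column space. Apply (F3) with a matrix $Q$ annihilating them. The row space of $QG_{12}$ is uniform of dimension $N-\kappa$, so
$$I_1\lesssim\kappa\Lambda-\big(F(N)-F(N-\kappa)\big)\le\kappa(\Lambda-w).$$
Together with (11), this proves (1).

Now let $Q_t'$ annihilate only the columns of $G_{11}$ that are active in slot $t$, and put $\ell=\Phi(D)-\Phi(Q'D)$. By (F3), $I_1\lesssim m\Lambda-\ell$. In view of (11), inequality (2) follows once we prove
$$sw\lesssim s(1-r/L)\Lambda+\ell.\tag{12}$$

**Coordinates in one block.** Extend the row space of $G_{12}$ by a uniformly random direction to a space $\mathcal V$ of dimension $N+1$. The flag
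$$\operatorname{row}(QG_{12})\subset\operatorname{row}(G_{12})\subset\mathcal V$$
is unitarily invariant in law. Given its two ends, its middle space is therefore uniform.

As functions of the two ends, choose orthonormal rows $U$ spanning the smallest space, and $\kappa+1$ orthonormal rows $V$ spanning its orthogonal complement in $\mathcal V$. The middle space corresponds to a uniform hyperplane in $\mathbb C^{\kappa+1}$. Reorder the rows of $V$ so that the last coordinate of the hyperplane's normal has the largest modulus.

The middle space is then spanned by $U$ and $(I_\kappa\ \ a)V$, where all $|a_i|\le1$. Given $(U,V)$, the density of $a$ is proportional to $(1+\|a\|^2)^{-\kappa-1}$ on this polydisc. It is thus bounded in terms of $\kappa$.

The row space of $Q_t'G_{12}$ lies between the first two spaces of the flag. So it is spanned by $U$ and $\pi_t(I_\kappa\ \ a)V$, for some $\pi_t$ with $\kappa-m$ orthonormal rows. Let $\pi$ apply $\pi_t$ to column $t$. It has norm at most 1, and its target has dimension
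$$(\kappa-m)L=\kappa(k+1)-s,\qquad\text{where } k=L-r.$$

**Reduction to one block.** Let $X^{(b)}$ be the $K_2\times L$ input of user 2 in block $b$, and let $W_b=(I_\kappa\ \ a_b)V_bX^{(b)}$. Omitting the index $b$ will denote the collection over all blocks. By (F2) and (F4),
$$w\approx H([VX]\mid[W],[\pi W],[UX],S),\qquad \ell\approx H([W]\mid[\pi W],[UX],S).$$

Let $\xi_b$ be the part of $S$ in block $b$, and let $\nu_b=\lceil\log(2+\|X^{(b)}\|)\rceil$. Let $O_b$ consist of:

- $U_b$, $V_b$, $\nu_b$ and all of $[UX]$;
- $\xi_c$, $[W_c]$ and $[\pi_cW_c]$ for all $c\ne b$;
- $[V_cX^{(c)}]$ for all $c<b$.

The chain rule gives
$$w\lesssim\sum_b\Big(H([V_bX^{(b)}]\mid[W_b],\xi_b,O_b)+H(\nu_b)\Big),$$
$$\sum_bH([W_b]\mid[\pi_bW_b],\xi_b,O_b)\lesssim\ell .$$

The variable $O_b$ is a function of $X_2$, the states of the other blocks, and $(U_b,V_b)$. So, given $O_b$, the state $\xi_b$ is independent of $X^{(b)}$ and has the same law as it has given $(U_b,V_b)$. Lemma 3 therefore applies conditionally on $O_b$, to the matrix $V_bX^{(b)}$ with $\nu=\nu_b$. Summing over blocks,
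$$sw\lesssim\ell+\sum_b\Big(2sk\,\mathbb E\nu_b+O(\mathbb E\nu_b^{3/4})+sH(\nu_b)\Big).$$
The power constraint and Jensen's inequality give $\sum_b2\,\mathbb E\nu_b\le n\log P+O(n)$. Also $H(\nu_b)\le\log\mathbb E\nu_b+O(1)$. By concavity, the last two terms sum to $n\cdot o(\log P)$. This proves (12), and hence Theorem 1. ∎

## 6. The converses in Theorem 2

By symmetry it suffices to treat receiver 1. Append independent Gaussian rows, never selected, to $G_{11}$ and $G_{12}$ so that each has $J$ rows. Write $G$ for the enlarged $G_{12}$ and $E_t$ for the selection matrix. Then $D_t=E_tG$ and $I_2\le\Phi(G)$.

In each block, draw a uniform unit vector $u\in\mathbb C^J$ independently of $G$. Rotate the $N$ outputs in slot $t$ so that $D_t$ splits into one row $c_t$ along $E_tu$ and $N-1$ rows $D_t^u$ orthogonal to it. Set
$$v=\Phi(D)-\Phi(D^u)=\Phi(c\mid D^u).$$

**Bounding user 1.** Let $Q_t$ annihilate the first $\kappa$ columns of $E_tG_{11}$. For $1\le q\le\kappa$, choose a unit row $f_{q,t}$ that annihilates all these columns except the $q$-th, and does not annihilate that one. Let $C_q$ be the view $(f_{q,t}D_t)$.

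The view $(QD,C_1,\dots,C_\kappa)$ has the same row spaces as $D$. Deleting $C_q$ leaves the row spaces of $D^u$, where $u$ is the normalized $q$-th column of $G_{11}$. By (F1) and (F2),
$$\Phi(D)-\Phi(QD)\approx\sum_q\Phi(C_q\mid QD,C_{<q})\ge\sum_q\Phi(C_q\mid QD,C_{-q})\approx\kappa v.$$
So (F3) gives
$$I_1\lesssim\kappa(\Lambda-v).\tag{13}$$

**A reflection.** Put $G'=(I-2uu^\dagger)G$. The pair $(G',u)$ has the same law as $(G,u)$. The view $(E_tG')$ has the same orthogonal part $D^u$, and its remaining row is
$$c_t'=c_t-2\|E_tu\|\,u^\dagger G.$$
Hence $\Phi(c'\mid D^u)=v$, and $u^\dagger G$ lies in the span of $c_t$ and $c_t'$. By (F1) and (F2),
$$\Phi(D,u^\dagger G)\lesssim\Phi(D^u,c,c')\le\Phi(D)+v.$$
For independent copies $u_1,\dots,u_\delta$ of $u$, (F1) now gives
$$\Phi(D,u_1^\dagger G,\dots,u_\delta^\dagger G)\lesssim\Phi(D)+\delta v.\tag{14}$$

**Proof of (b).** Take $\delta=\bar\Delta$, so that $\min(M_2,J)\le N+\delta\le J$. The rows of $E_t$ together with the $u_q^\dagger$ are almost surely linearly independent. Their product with the active columns of $G$ therefore has the same row space as those columns of $G$. By (F2) and (14),
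$$I_2\le\Phi(G)\lesssim\Phi(D)+\bar\Delta v.$$
With (10) and (13), this gives $I_1+I_2\lesssim N\Lambda+\bar\Delta(\Lambda-I_1/\kappa)$. ∎

**Proof of (c).** For a linear scheme, redefine $\Phi(B)$ as the expected rank of the map from user 2's symbols to $(B_tx_2(t))_t$. Put $\Lambda=T$ and $I_i=Td_i$. Then (F1) and (F2) hold without error terms.

So does (F3). The kernel of $Q=\bigoplus_tQ_t$ has dimension $\varrho T$. It contains the desired signal space, and it meets the interference space in expected dimension $\Phi(D)-\Phi(QD)$. These two subspaces intersect trivially. Thus (10), (13) and (14) hold exactly.

Take $\delta=\Delta$. For fixed $u_q$, the rank on the left of (14) almost surely equals its maximum over all matrices $G$. We may therefore bound it below by substituting $G=\Gamma G''$, where $\Gamma$ and $G''$ are independent Gaussian matrices of sizes $J\times(N+\Delta)$ and $(N+\Delta)\times K_2$. This step is akin to [5, Lemma 2].

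After the substitution, the view in each slot is an invertible matrix times $G''$. Since $N+\Delta\ge\min(M_2,J_2)$, we have $\Phi(G'')\ge I_2$. Hence $I_2\le\Phi(D)+\Delta v$, and we conclude as in (b). ∎

## 7. Achievability in Theorem 2

It suffices to achieve each vertex for some block length, and to let $L_0$ be a common multiple of these lengths. The vertices are rational. Fix one and put
$$\tau_j=(d_1+d_2-N_i)^+/\Delta_i,$$
with $0/0=0$. For the Z channel put $\tau_1=0$. The inequalities defining the region give
$$d_i\le\kappa_i(1-\tau_j).\tag{15}$$
If $\tau_1=\tau_2=0$, time sharing between one-slot zero-forcing schemes suffices.

### Exactly one $\tau_j$ is positive

Say $\tau=\tau_2>0$, so that $d_1+d_2=N+\Delta\tau$. Choose $L$ so that $\rho=d_1L/\kappa$ and $\tau L$ are integers.

Transmitter 1 sends $\rho$ symbols on each of $\kappa$ modes, as in Section 2. Transmitter 2 uses $A$ fixed modes. The first $N-\kappa$ send words of $\mathcal C_0$, the next $\kappa$ send words of $\mathcal C_\rho$, and the last $\Delta$ send words of $\mathcal C_{(1-\tau)L}$. This carries $d_2L$ symbols. By (15), $\mathcal C_{(1-\tau)L}\subset\mathcal C_\rho$. So receiver 1, using fixed modes, decodes as in Section 2.

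In the full channel, $\tau_1=0$ gives $N+\Delta\tau\le N_2$. Receiver 2 can therefore observe modes $1,\dots,N$ in all slots, and each of modes $N+1,\dots,A$ in $\tau L$ slots.

Suppose its noiseless output is zero. Its first $N$ modes show that $x_1=0$. They then express the first $N$ sequences of transmitter 2 as linear combinations of the last $\Delta$. So the sequence arriving at every receive mode lies in $\mathcal C_{(1-\tau)L}$. Each of the first $A$ such sequences has at least $\tau L$ zeros, and hence vanishes. Thus $x_2=0$.

In the Z channel, receiver 2 observes mode $q$ in as many slots as the dimension of the code on transmit mode $q$. This is possible because $d_2\le N_2$. By the MDS property, it decodes when the leading $A\times A$ block of $G_{22}$ is the identity. Therefore it decodes for almost every $G_{22}$.

### Both $\tau_j$ are positive

Now $A_j=N_i+\Delta_i>N_i$. Put $\sigma_i=d_i/A_i\le1$. By (15),
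$$d_j=N_i-d_i+\Delta_i\tau_j\ge A_j\tau_j.$$
Hence $\sigma_j\ge\tau_j$, and
$$d_i+A_j(\sigma_j-\tau_j)+N_i\tau_j=N_i.\tag{16}$$

**Switching patterns.** We use a product pattern in the spirit of [4]. Let $c=A_1A_2\kappa_1\kappa_2$, let $e$ be a common denominator of the $\sigma_i$ and $\tau_i$, and put $R=ce$. Index $L=R^2$ slots by pairs $(t_1,t_2)$, where $t_i=(p_i,q_i)\in\mathbb Z_c\times\mathbb Z_e$. An *$i$-line* is a set of $R$ slots on which only $t_i$ varies.

- If $A_i\ge N_i$, transmitter $i$ stays on its first $A_i$ modes. Receiver $i$ uses $N_i$ cyclically consecutive modes among its first $A_i$, starting at $p_i$.
- If $A_i<N_i$, then $A_i=M_i\le\kappa_i$. Receiver $i$ stays on its first $N_i$ modes. Transmitter $i$ uses $A_i$ cyclically consecutive modes among its first $\kappa_i$, starting at $p_j$.

In all cases, the channel from transmitter $j$ to receiver $i$ is constant on each $j$-line.

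**Precoding.** On each $j$-line choose an $R\times\tau_jR$ generator matrix. Along that line, each of the $A_j$ chains used by transmitter $j$ sends a word of the resulting code. The transmitter superimposes $A_j(\sigma_j-\tau_j)L$ further symbols on *extra* precoding vectors, for a total of $d_jL$ symbols.

At receiver $i$, the coded part of the interference lies in the space $\mathcal I$ of arrays that are codewords on every receive chain and every $j$-line. The generator matrices give $N_i\tau_jL$ vectors spanning $\mathcal I$. Adjoin the images of all precoding vectors of user $i$ and of the extra vectors of user $j$. By (16), these vectors form a square matrix. Receiver $i$ can decode if its determinant is nonzero.

This determinant is a polynomial in the generator matrices, the extra vectors and the channel entries. It suffices to show, separately for each $i$, that it is not the zero polynomial. The product of the two determinants is then a nonzero polynomial, so some fixed precoders work at both receivers for almost every channel.

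**A nonzero specialization.** Since $A_j>N_i$, a generic cross channel is surjective in every slot. The extra vectors of user $j$ can therefore complete any independent set to a basis. Also, we may specialize all of user $i$'s precoders so that it sends codes of dimension $\sigma_iR$ on the $i$-lines.

It remains to choose these codes, the codes of dimension $\tau_jR$ on the $j$-lines, and $G_{ii}$, so that no nonzero signal of user $i$ is received in $\mathcal I$. Let $G_{ii}$ have ones on the diagonal and zeros elsewhere. Let $Z(\gamma)$ be the set of slots with $((q_1+q_2)\bmod e)<\gamma e$.

*Suppose $A_i\ge N_i$.* On the $j$-lines take all words supported in $Z(\tau_j)$, and on the $i$-lines take MDS codes. An array in $\mathcal I$ vanishes outside $Z(\tau_j)$. On each $i$-line, each transmit chain is observed outside that set in
$$(1-\tau_j)RN_i/A_i\ge\sigma_iR$$
slots, by (15). Its codeword has that many zeros, so it vanishes.

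*Suppose $A_i<N_i$.* On the $i$-lines take all words supported in $Z(\sigma_i)$, and on the $j$-lines take MDS codes. On each $j$-line, the sequence sent on any one transmit mode has weight at most
$$\sigma_iRA_i/\kappa_i\le(1-\tau_j)R,$$
by (15). It is received unchanged on the corresponding receive mode. If the received array lies in $\mathcal I$, this sequence is a word of an MDS code of dimension $\tau_jR$, so it vanishes.

This proves Theorem 2(a). ∎
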